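\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ddc}{dd^c}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Isocapacitary inequalities under curvature bounds]{Isocapacitary and Faber--Krahn inequalities for the complex Monge--Amp\`ere operator under curvature bounds}
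\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp inequality between the Bedford--Taylor capacity of a compact subset of the unit ball of $\CC^n$ and its volume in an arbitrary K\"ahler metric of nonpositive Ricci curvature. It gives a Faber--Krahn inequality for the complex Monge--Amp\`ere operator in all such metrics, with its equality case. For circled sets we also prove the sharp inequality for the complex hyperbolic volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B\subset\CC^n$ be the unit ball, with boundary $S$, and let $\omega$ be a K\"ahler metric on $\ov B$. We study the eigenvalue problem:
\begin{equation}\label{eq:eigen}
\begin{cases}
(\ddc u)^n=(-\lambda u)^n\omega^n &\text{ in }B,\\
u=0 &\text{ on }S.
\end{cases}
\end{equation}
Here $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\ov\partial$, so that $\omega_0\coloneqq\ddc|z|^2$ has a volume form $dV\coloneqq\omega_0^n$ of mass one on $B$. We write $\MA(u)\coloneqq(\ddc u)^n$ and
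\[
\cH\coloneqq\{u\in\PSH(B)\cap C(\ov B)~|~u|_S=0\},\qquad E(u)\coloneqq\frac1{n+1}\int_B(-u)\MA(u).
\]

There is exactly one $\lambda>0$ for which \eqref{eq:eigen} has a non-zero solution, the \textbf{first eigenvalue} $\lambda_1(B,\omega)$ \cite{BZ23,CLM26}. Chu--Liu--McCleerey--Zhang \cite{CLMZ26} solve the Dirichlet problem for sublinear and superlinear right-hand sides. Their hypotheses compare the right-hand side with $\lambda_1$, and their compactness arguments use the Moser--Trudinger inequality. Both ingredients measure how much volume a function of given energy can occupy, and one would like to know how this depends on the metric.

When $n=1$ the answer is classical. On a simply connected surface of nonpositive curvature, symmetrization compares everything with the flat disc of the same area, see \cite{Ban80}. In this paper, we prove the corresponding statement for the complex Monge--Amp\`ere operator in every dimension. The curvature that matters is the Ricci curvature: if $\omega^n=e^\vp dV$, then $\Ric(\omega)\le0$ exactly when $\vp$ is plurisubharmonic.

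For a compact set $K\subset B$, put
\[
\Capa(K)\coloneqq\sup\Big\{\int_K\MA(v)~\Big|~v\in\PSH(B),\ -1\le v\le0\Big\},\qquad \tau(K)\coloneqq\Capa(K)^{-1/n}.
\]
The ball $\{|z|\le r\}$ has $\tau=\log r^{-2}$.

\begin{theorem}[Nonpositive curvature]\label{thm:main}
For every compact set $K\subset B$ and every $\vp\in\PSH(B)$,
\begin{equation}\label{eq:main}
\int_Ke^\vp\,dV\le e^{-n\tau(K)}\int_Be^\vp\,dV.
\end{equation}
\end{theorem}

Equality holds for concentric balls and constant $\vp$, and for their images under $\mathrm{Aut}(B)$. The inequality does not refer to coordinates, so it holds on any manifold biholomorphic to $B$.

The earlier results concern $\vp=0$. {\AA}hag--Cegrell--Ko{\l}odziej--Pham--Zeriahi \cite{ACKPZ09} obtained the exponential rate up to a polynomial factor. Berman--Berndtsson \cite{BB14} proved that Schwarz symmetrization decreases the energy of circled functions. Their conjecture \cite{BB22} on the sharp Moser--Trudinger inequality was recently proved by Chen--Ma \cite{CM26} and Deng--Wang--Wang--Zhou \cite{DWWZ26}. The latter deduce \eqref{eq:main} for $\vp=0$ with an additional factor $\exp(1+\frac12+\dots+\frac1n)$ \cite[Theorem 1.3]{DWWZ26}. Theorem \ref{thm:main} has the exact constant, and this constant works for all weights at once. This is what is needed for our second result.

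\begin{theorem}[Faber--Krahn]\label{thm:FK}
Let $\omega$ be a K\"ahler metric on $\ov B$ with $\Ric(\omega)\le0$. Then
\begin{equation}\label{eq:FK}
\lambda_1(B,\omega)^n\int_B\omega^n\ \ge\ \lambda_1(B,\omega_0)^n.
\end{equation}
Equality holds if and only if $\omega^n=c\,\Phi^*dV$ for some $c>0$ and $\Phi\in\mathrm{Aut}(B)$.
\end{theorem}

For example, let $\Omega\subset\CC^n$ be a smooth strongly pseudoconvex domain biholomorphic to $B$. The biholomorphism is smooth up to the boundary \cite{Fef74}, so $\lambda_1(\Omega)$ is at least the eigenvalue of the Euclidean ball of the same volume. Equality holds precisely when $\Omega$ is the image of $B$ under a biholomorphism with constant Jacobian. Some assumption on the complex structure is necessary when $n\ge2$, since $\lambda_1(\Omega)^n\Vol(\Omega)$ can be arbitrarily small for other strongly pseudoconvex domains (Example \ref{ex:fail}).\\

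We next consider the negatively curved model $\beta\coloneqq-\ddc\log(1-|z|^2)$. Its total volume is infinite, so Theorem \ref{thm:main} says nothing about it. Let $A^2\subset L^2(B,dV)$ be the Bergman space, and define the \textbf{restriction operator} $T_K$ on $A^2$ by $\langle T_Kf,h\rangle=\int_Kf\ov h\,dV$. Its trace is the integral of the Bergman kernel over $K$, which is $\int_K\beta^n$. We call $K$ \textbf{circled} if $e^{\sqrt{-1}\theta}K=K$ for all real $\theta$.

\begin{theorem}[Hyperbolic volume]\label{thm:hyp}
Let $K\subset B$ be compact and circled. Then for every $s>0$,
\begin{equation}\label{eq:schatten}
\operatorname{tr}T_K^s\le\big(e^{s\tau(K)}-1\big)^{-n}.
\end{equation}
In particular,
\begin{equation}\label{eq:hyp}
\int_K\beta^n\le\big(e^{\tau(K)}-1\big)^{-n}.
\end{equation}
Equality holds in both when $K=\{|z|\le r\}$.
\end{theorem}

Thus geodesic balls have the least capacity among circled sets of given hyperbolic volume. The inequality \eqref{eq:schatten} is also a sharp, non-asymptotic counterpart of the formula which expresses the decay of Kolmogorov widths through $\Capa(K)$, see \cite{BN19}. We expect \eqref{eq:hyp} to hold for all compact sets, but we have not proved this. Without symmetry we obtain the bound $\tau(K)^{-n}$ (Proposition \ref{prop:linear}), which agrees with \eqref{eq:hyp} to leading order as $\tau(K)\to0$.\\

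Let us describe the proofs. Choose $u\in\cH$ which nearly computes the capacity of $K$, and let $g$ be half its normal derivative on $S$. The capacity is then nearly the mean of $g^n$. Our main observation is that an \emph{eigenfunction} $f$ of $T_K$, with eigenvalue $\kappa$ and norm one, satisfies
\[
\log\frac1\kappa\ge n\int_S\frac{|f|^2}{g}\,d\sigma,
\]
where $\sigma$ is the invariant probability measure on $S$. This follows from Berndtsson's convexity theorem \cite{Ber06}, applied to the weights of Berndtsson--Lempert \cite{BL16}, and it has a version in $L^p$ for $0<p\le2$. The set $K$ has now disappeared, and what remains is a problem on the sphere. For the largest eigenvalue that problem is solved by Carleman's inequality, and small values of $p$ give Theorem \ref{thm:main}. For the whole spectrum we pass to the Fock space and use De Palma's theorem on the Wehrl entropy \cite{DeP18}.\\

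Section \ref{sec:prelim} fixes notation and states the results we quote. The estimate for eigenfunctions is proved in Section \ref{sec:eigen}. Theorems \ref{thm:main} and \ref{thm:FK} are proved in Section \ref{sec:nonpos}, and Theorem \ref{thm:hyp} in Section \ref{sec:hyp}. Appendix \ref{app} contains a proof of Carleman's inequality in the form we use.

\section{Preliminaries}\label{sec:prelim}

We use the basic properties of capacities and envelopes from \cite{BT82,Ceg04,GZ17}. Let $v,w$ be bounded plurisubharmonic functions on $B$ with zero boundary values and finite Monge--Amp\`ere mass. Then
\begin{equation}\label{eq:minkowski}
\Big(\int_B\MA(v+w)\Big)^{1/n}\le\Big(\int_B\MA(v)\Big)^{1/n}+\Big(\int_B\MA(w)\Big)^{1/n}.
\end{equation}
If $v\le w$, then $\int_B\MA(w)\le\int_B\MA(v)$ and
\begin{equation}\label{eq:energy}
0\le E(v)-E(w)\le\int_B(w-v)\MA(v).
\end{equation}
On any open set, bounded plurisubharmonic functions $v\le w$ satisfy
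\begin{equation}\label{eq:contact}
1_{\{v=w\}}\MA(v)\le\MA(w).
\end{equation}

Problem \eqref{eq:eigen} has a non-zero solution $u_1\in\cH\cap C^{1,1}(\ov B)$ \cite{CLM26}. We also need the Rayleigh quotient formula \cite[Theorem 1.2]{BZ23}, which is valid in the finite energy class. It gives
\begin{equation}\label{eq:rayleigh}
\frac{\lambda_1(B,\omega_0)^n}{n+1}\int_B(-u)^{n+1}dV\le E(u)\quad\text{ for all }u\in\cH.
\end{equation}

For non-zero $u\in\cH\cap C^{1,1}(\ov B)$, let $g_u\coloneqq\frac12\partial_ru|_S$, which is positive by the Hopf lemma. In the coordinates $z=e^{-x/2}\zeta$, with $x>0$ and $\zeta\in S$, we have
\begin{equation}\label{eq:polar}
dV=ne^{-nx}\,dx\,d\sigma,\qquad u(z)=-g_u(\zeta)x+o(x)\quad\text{ as }x\to0.
\end{equation}
Moreover,
\begin{equation}\label{eq:mass}
\int_B\MA(u)=\int_Sg_u^n\,d\sigma.
\end{equation}
For any smooth function vanishing on $S$, this is Stokes' theorem, since $d^cu=g_u\,d^c|z|^2$ along $S$. The general case follows by approximation in $W^{2,p}$, $p>2n$.

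The next lemma lets us compute capacities with smooth functions.

\begin{lemma}\label{lem:approx}
For every compact $K\subset B$ and $\e>0$, there is $u\in\cH\cap C^\infty(\ov B)$ with $u\le-1$ on $K$ and $0<\int_Sg_u^n\,d\sigma\le\Capa(K)+\e$.
\end{lemma}

\begin{proof}
Fix $0<\delta<\frac12$. Choose an open set $K\subset U\Subset B$ whose relative extremal function $h$ has mass at most $\Capa(K)+\delta$. Thus $h=-1$ on $U$. Take $\chi\in C^\infty(\ov B)$ with $\chi\ge-1+\delta$, with equality on $K$, and with $\chi=\delta$ outside $U$. Then $\chi\ge h+\delta$. By \cite{CKNS85}, there is $u_j\in\cH\cap C^\infty(\ov B)$ solving
\[
\MA(u_j)=e^{j(u_j-\chi)}dV.
\]
The function $w\coloneqq h+\delta(|z|^2-1)$ satisfies $\MA(w)\ge\delta^ndV\ge e^{j(w-\chi)}dV$ for large $j$. Hence $w\le u_j$ by the comparison principle, and \eqref{eq:minkowski} gives
\[
\int_B\MA(u_j)\le\int_B\MA(w)\le\big((\Capa(K)+\delta)^{1/n}+\delta\big)^n.
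\]
At an interior maximum of $u_j-\chi$ we have $0\le\ddc u_j\le\ddc\chi$, so $u_j-\chi\le C/j$ there. On $S$ we have $u_j-\chi<0$. It follows that $u_j\le-1+2\delta$ on $K$ for large $j$. Take $u=u_j/(1-2\delta)$ with $\delta$ small, and use \eqref{eq:mass}.
\end{proof}

We will use the Ohsawa--Takegoshi theorem with its optimal constant.

\begin{theorem}[B{\l}ocki \cite{Blo13}, Guan--Zhou \cite{GZ15}]\label{thm:OT}
Let $\Delta\subset\CC$ be a disc with center $\zeta_0$, and let $\Psi\in\PSH(\Delta\times B)$. Every holomorphic $h$ on $B$ with $\int_B|h|^2e^{-\Psi(\zeta_0,\cdot)}dV<\infty$ has a holomorphic extension $F$ from $\{\zeta_0\}\times B$ to $\Delta\times B$ such that
\[
\frac1{|\Delta|}\int_\Delta\int_B|F|^2e^{-\Psi}\,dV\,dA\le\int_B|h|^2e^{-\Psi(\zeta_0,\cdot)}dV.
\]
\end{theorem}

Let $d\ell$ denote Lebesgue measure on $\CC^n$ divided by $\pi^n$. The Fock space consists of the entire functions in $L^2(e^{-|z|^2}d\ell)$. Put $\eta(N)\coloneqq(N+1)\log(N+1)-N\log N$, an increasing bijection of $[0,\infty)$. In this realization, De Palma's theorem for states of finite rank reads as follows.

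\begin{theorem}[De Palma \cite{DeP18}]\label{thm:depalma}
Let $F_1,\dots,F_k$ be orthonormal in the Fock space, and let $p_j>0$ have sum one. Set $Q\coloneqq\sum_jp_j|F_j|^2e^{-|z|^2}$, and define $N\ge0$ by $n\,\eta(N)=-\sum_jp_j\log p_j$. Then
\[
-\int_{\CC^n}Q\log Q\,d\ell\ge n+n\log(1+N).
\]
\end{theorem}

Finally, suppose that $G=e^\vp$ with $\vp\in\PSH(B)$, $\vp\not\equiv-\infty$. For $q>0$ the spherical means of $G^q$ are nondecreasing, and we set
\[
\|G\|_q\coloneqq\lim_{r\to1}\Big(\int_SG(r\zeta)^q\,d\sigma\Big)^{1/q},\qquad q_0\coloneqq\frac n{n+1}.
\]

\begin{proposition}[Carleman's inequality]\label{prop:carleman}
We have $\int_BG\,dV\le\|G\|_{q_0}$. If both sides are finite and equal, then $G\,dV=c\,\Phi^*dV$ for some $c>0$ and $\Phi\in\mathrm{Aut}(B)$.
\end{proposition}

We claim no novelty for this. Li--Su \cite{LS24} derived contractive inequalities of this type from the isoperimetric conjecture for complex hyperbolic space, which has since been proved by Kalaj \cite{Kal26}. Appendix \ref{app} gives a short independent proof. We combine the proposition with H\"older's inequality: for $G\ge0$ and $g>0$ on $S$,
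\begin{equation}\label{eq:holder}
\Big(\int_SG^{q_0}d\sigma\Big)^{1/q_0}\le\Big(\int_Sg^n\,d\sigma\Big)^{1/n}\int_S\frac Gg\,d\sigma.
\end{equation}

\section{Eigenfunctions of the restriction operator}\label{sec:eigen}

Throughout this section $K\subset B$ is compact and $0<p\le2$. For a holomorphic function $f\not\equiv0$, let $H_f$ be the Hilbert space of holomorphic functions in $L^2(B,|f|^{p-2}dV)$. The weight is $e^{-\phi}$, where $\phi=(2-p)\log|f|$ is plurisubharmonic. This way of reducing $L^p$ to $L^2$ goes back to Berndtsson--P\u aun \cite{BP12}.

\begin{definition}
We say that $f$ is a \textit{$p$-eigenfunction} of $K$, with eigenvalue $\kappa>0$, if $\int_B|f|^pdV=1$ and
\begin{equation}\label{eq:EL}
\int_Kh\ov f\,|f|^{p-2}dV=\kappa\int_Bh\ov f\,|f|^{p-2}dV\quad\text{ for all }h\in H_f.
\end{equation}
\end{definition}

For $p=2$ these are the normalized eigenfunctions of $T_K$. Taking $h=f$ shows that $\int_K|f|^pdV=\kappa$. The goal of this section is:

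\begin{theorem}\label{thm:key}
Let $f$ be a $p$-eigenfunction of $K$ with eigenvalue $\kappa$. Suppose that $u\in\cH\cap C^\infty(\ov B)$ satisfies $u\le-1$ on $K$. Then $f$ lies in the Hardy space $H^p(B)$, and its boundary values satisfy
\[
n\int_S\frac{|f|^p}{g_u}\,d\sigma\le\log\frac1\kappa.
\]
\end{theorem}

\subsection{Interior estimate} We first show that an eigenfunction has a definite mass on each sublevel set of $u$.

\begin{proposition}\label{prop:interior}
In the setting of Theorem \ref{thm:key}, we have
\[
\int_{\{u\le-t\}}|f|^pdV\ge\kappa^t\quad\text{ for }0<t<1.
\]
\end{proposition}

\begin{proof}
Fix $k>0$. As in \cite{BL16}, define norms on $H_f$, for $\zeta\in\CC$, by
\[
\|h\|_\zeta^2\coloneqq\int_B|h|^2e^{-\Psi(\zeta,\cdot)}dV,\qquad\Psi(\zeta,z)\coloneqq(2-p)\log|f(z)|+k\max(u(z)+\operatorname{Re}\zeta,0).
\]
The function $\Psi$ is plurisubharmonic. The norms are all equivalent, they vary continuously, and they depend only on $\operatorname{Re}\zeta$. Let $\xi(h)$ be the left-hand side of \eqref{eq:EL}, and let $\|\xi\|_\zeta$ be its dual norm.

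We claim that $\log\|\xi\|_t$ is convex in $t$. This is Berndtsson's theorem \cite{Ber06}. Since the weight is singular, we recall the argument of \cite{GZ15}. Take a disc $\Delta$ with center $\zeta_0$ and a non-zero $h\in H_f$, and let $F$ be the extension from Theorem \ref{thm:OT}. By the Cauchy estimates in $\zeta$, the map $\zeta\mapsto F(\zeta,\cdot)\in H_f$ is holomorphic. Hence $\log|\xi(F(\zeta,\cdot))|^2$ is subharmonic, and Jensen's inequality gives
\begin{align*}
\log|\xi(h)|^2&\le\frac1{|\Delta|}\int_\Delta\Big(\log\|\xi\|_\zeta^2+\log\|F(\zeta,\cdot)\|_\zeta^2\Big)dA\\
&\le\frac1{|\Delta|}\int_\Delta\log\|\xi\|_\zeta^2\,dA+\log\|h\|_{\zeta_0}^2.
\end{align*}
Taking the supremum over $h$ shows that $\log\|\xi\|_\zeta$ is subharmonic, which proves the claim.

We now evaluate at the two ends. At $t=0$ the second term of $\Psi$ vanishes, so \eqref{eq:EL} gives $\|\xi\|_0^2=\kappa^2$. At $t=1$ it vanishes on $K$, so by Cauchy--Schwarz
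\[
|\xi(h)|^2\le\int_K|f|^pdV\int_K|h|^2|f|^{p-2}dV\le\kappa\|h\|_1^2.
\]
By convexity, $\|\xi\|_t^2\le\kappa^{2-t}$ for $0<t<1$. Since $\xi(f)=\kappa$, we get $\|f\|_t^2\ge\kappa^t$. The proposition follows on letting $k\to\infty$.
\end{proof}

\subsection{Boundary estimate} We now differentiate at $t=0$.

\begin{proof}[Proof of Theorem \ref{thm:key}]
By Proposition \ref{prop:interior},
\begin{equation}\label{eq:layer}
\frac1t\int_{\{u>-t\}}|f|^pdV\le\frac{1-\kappa^t}t\le\log\frac1\kappa.
\end{equation}
The set $\{u>-t\}$ contains the shell $\{1-ct<|z|<1\}$ for a fixed $c>0$. The spherical means of $|f|^p$ are nondecreasing, so \eqref{eq:layer} shows that they are bounded. Thus $f\in H^p(B)$, and $f(r\zeta)$ converges to boundary values $f(\zeta)$ almost everywhere and in $L^p(\sigma)$ \cite[Section 5.6]{Rud80}.

Write the integral in \eqref{eq:layer} in the coordinates \eqref{eq:polar}. For each $\zeta$, the range of $x$ contains an interval $(0,t/g_u(\zeta)-o(t))$. So for almost every $\zeta$, the inner integral divided by $t$ has lower limit at least $n|f(\zeta)|^p/g_u(\zeta)$ as $t\to0$. Fatou's lemma finishes the proof.
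\end{proof}

\section{The nonpositively curved case}\label{sec:nonpos}

\subsection{The isocapacitary inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}] We treat the weights $|f|^p$ first.

\smallskip
\noindent\textbf{Step 1:} Fix $0<p\le2$, and let
\[
\kappa\coloneqq\sup\Big\{\int_K|f|^pdV~\Big|~f\text{ holomorphic on }B,\ \int_B|f|^pdV\le1\Big\}.
\]
Suppose that $\kappa>0$. By Montel's theorem and Fatou's lemma the supremum is attained by some $f$, and necessarily $\int_B|f|^pdV=1$. We check that $f$ is a $p$-eigenfunction.

If $h\in H_f$, then $h/f\in L^2(|f|^pdV)$. Since $p\le2$, we have
\[
\big||1+w|^p-1-p\operatorname{Re}w\big|\le C_p|w|^2\quad\text{ for all }w\in\CC.
\]
Applying this to $w=\e h/f$, with $\e\in\CC$, gives for $D=K$ and for $D=B$:
\[
\int_D|f+\e h|^pdV=\int_D|f|^pdV+p\operatorname{Re}\Big(\e\int_Dh\ov f|f|^{p-2}dV\Big)+O(|\e|^2).
\]
The quantity $\int_K|f+\e h|^pdV-\kappa\int_B|f+\e h|^pdV$ is nonpositive and vanishes at $\e=0$. Its linear term is therefore zero, which is \eqref{eq:EL}.

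\smallskip
\noindent\textbf{Step 2:} Let $u$ be given by Lemma \ref{lem:approx}, and put $M\coloneqq\int_Sg_u^n\,d\sigma$. By Theorem \ref{thm:key}, \eqref{eq:holder} and Proposition \ref{prop:carleman},
\[
\log\frac1\kappa\ge n\int_S\frac{|f|^p}{g_u}\,d\sigma\ge nM^{-1/n}\big\||f|^p\big\|_{q_0}\ge nM^{-1/n}.
\]
Letting $\e\to0$ in the lemma gives $\kappa\le e^{-n\tau(K)}$. This proves \eqref{eq:main} whenever $e^\vp=|f|^p$ with $f$ holomorphic and $0<p\le2$.

\smallskip
\noindent\textbf{Step 3:} Suppose that $\vp$ is plurisubharmonic on a larger ball $B'\Supset B$. By \cite[Theorem 4.2.13]{Hor94}, $\vp$ is the limit in $L^1_{\mathrm{loc}}(B')$ of functions $\vp_j=N_j^{-1}\log|f_j|$, with $f_j$ holomorphic and $N_j$ positive integers. The $\vp_j$ are uniformly bounded above on $B$, so $e^{\vp_j}\to e^\vp$ in $L^1(B)$. Hence \eqref{eq:main} holds for $\vp$ by Step 2.

In general we may assume that $e^\vp\in L^1(B)$. Then $e^{\vp(rz)}\to e^\vp$ in $L^1(B)$ as $r\to1$, and the previous case applies to each $\vp(rz)$.
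\end{proof}

\subsection{Symmetrization} Let $u\in\cH$ be non-zero, and put $T\coloneqq\sup_B|u|$. For $0<t<T$, set
\[
m(t)\coloneqq\int_{\{u<-t\}}\MA(u),\qquad s(t)\coloneqq\int_0^tm(y)^{-1/n}dy.
\]
The function $m$ is finite, nonincreasing and right-continuous, and it is positive by the comparison principle. The next lemma is a Monge--Amp\`ere version of the inequalities of Gr\"otzsch and Maz'ya \cite{Maz11}. A comparison between capacities of sublevel sets is also used in \cite{DWWZ26}.

\begin{lemma}\label{lem:grotzsch}
For $0<t<T$ we have $\tau(\{u\le-t\})\ge s(t)$.
\end{lemma}

\begin{proof}
Choose $0<t_0<t_1<\dots<t_k=t$, and set
\[
d_i\coloneqq t_i-t_{i-1},\qquad a_i\coloneqq m(t_{i-1})^{-1/n},\qquad w_i\coloneqq\max\big(\min(u+t_{i-1},0),-d_i\big).
\]
Let $\phi_0\coloneqq0$ and $\phi_i\coloneqq\phi_{i-1}+a_iw_i$. For continuous $\phi\le0$ with compact support, let $P(\phi)$ be its largest plurisubharmonic minorant. It lies in $\cH$ and has finite mass, and $\MA(P(\phi))$ is carried by $\{P(\phi)=\phi\}$.

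Fix $i$, and put $v_x\coloneqq P(\phi_{i-1}+xw_i)$. For $0\le x<y$, we have $v_x-v_y\le(y-x)(-w_i)$ on the contact set of $v_y$. Also $w_i=0$ outside $D\coloneqq\{u<-t_{i-1}\}$. So \eqref{eq:energy} gives
\[
E(v_y)-E(v_x)\le(y-x)\,d_i\int_D\MA(v_y).
\]
On $D$ the function $\phi_{i-1}$ is constant and $w_i$ is plurisubharmonic, so $\MA(v_y)\le y^n\MA(w_i)$ there by \eqref{eq:contact}. Near $\partial D$ we have $w_i=u+t_{i-1}$ in $D$, and hence $\int_D\MA(w_i)=m(t_{i-1})$. Thus
\[
E(v_y)-E(v_x)\le(y-x)\,y^n\,d_i\,m(t_{i-1}).
\]
Summing over finer and finer partitions of $[0,a_i]$ yields
\[
E(P(\phi_i))-E(P(\phi_{i-1}))\le\frac{a_i^{n+1}d_i\,m(t_{i-1})}{n+1}=\frac{a_id_i}{n+1}.
\]

Let $\Sigma\coloneqq\sum_ia_id_i$ and $v\coloneqq P(\phi_k)$. We have shown that $(n+1)E(v)\le\Sigma$. Since $v\le-\Sigma$ on $\{u\le-t\}$, the function $v/\Sigma$ lies below the relative extremal function $h$ of this set. Therefore
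\[
\Capa(\{u\le-t\})=(n+1)E(h)\le(n+1)E(v)\,\Sigma^{-n-1}\le\Sigma^{-n}.
\]
Finally, $\Sigma\to s(t)$ as $t_0$ and the mesh of the partition tend to zero.
\end{proof}

The function $s$ is convex and increasing. Let $t(s)$ be its inverse, extended by the constant $T$ if $s$ is bounded, and define
\[
u^\sharp(z)\coloneqq-t\big(\log|z|^{-2}\big).
\]
This is a convex nondecreasing function of $\log|z|^2$, so $u^\sharp\in\cH$. It depends only on $u$, and not on any volume form.

\begin{corollary}\label{cor:symm}
We have $E(u^\sharp)=E(u)$. For every $\vp\in\PSH(B)$ and $t>0$,
\begin{equation}\label{eq:symm}
\int_{\{u<-t\}}e^\vp dV\le\int_Be^\vp dV\cdot\int_{\{u^\sharp<-t\}}dV.
\end{equation}
\end{corollary}

\begin{proof}
For $t<T$, the set $\{u^\sharp<-t\}$ is the ball $\{|z|^2<e^{-s(t)}\}$. Its $\MA(u^\sharp)$-mass is the $n$-th power of the right derivative of $t(\cdot)$ at $s(t)$, which is $m(t)$. So both energies equal $\frac1{n+1}\int_0^Tm\,dt$. The volume of this ball is $e^{-ns(t)}$, and \eqref{eq:symm} follows from Theorem \ref{thm:main} and Lemma \ref{lem:grotzsch}.
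\end{proof}

\begin{remark}
Corollary \ref{cor:symm} carries any Sobolev or Moser--Trudinger inequality for radial functions over to all of $\cH$ and all weights, with the same constant. For instance, $(n+1)E(u^\sharp)=\int_0^\infty t'(s)^{n+1}ds$. Moser's lemma \cite{Mos71} then gives a constant $C_n$ such that
\[
\int_Be^{n|u|^{1+1/n}}\omega^n\le C_n\int_B\omega^n\qquad\text{whenever }(n+1)E(u)\le1\text{ and }\Ric(\omega)\le0.
\]
The finiteness of the left-hand side, uniformly in $u$, is due to \cite{DWWZ26}. The point here is that $C_n$ is Moser's radial constant, whatever the metric.
\end{remark}

\subsection{The first eigenvalue}

\begin{proof}[Proof of Theorem \ref{thm:FK}]
Write $\omega^n=G\,dV$, so that $\log G$ is plurisubharmonic and smooth on $\ov B$. After scaling $\omega$, we may assume that $\int_BG\,dV=1$. Let $u\coloneqq u_1$ solve \eqref{eq:eigen}. By Corollary \ref{cor:symm} and \eqref{eq:rayleigh},
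\begin{align*}
\frac{E(u)}{\lambda_1(B,\omega)^n}&=\int_0^Tt^n\int_{\{u<-t\}}G\,dV\,dt\\
&\le\int_0^Tt^ne^{-ns(t)}dt=\frac1{n+1}\int_B(-u^\sharp)^{n+1}dV\le\frac{E(u)}{\lambda_1(B,\omega_0)^n}.
\end{align*}
This is \eqref{eq:FK}.

Suppose that equality holds. Then $\int_{\{u<-t\}}G\,dV=e^{-ns(t)}$ for almost every $t\in(0,T)$. We expand both sides at $t=0$. By \eqref{eq:mass}, $m(t)$ tends to $M\coloneqq\int_Sg_u^n\,d\sigma$, so \eqref{eq:polar} gives
\[
1-nt\int_S\frac G{g_u}\,d\sigma+o(t)=1-ntM^{-1/n}+o(t).
\]
It now follows from \eqref{eq:holder} that $\|G\|_{q_0}\le1=\int_BG\,dV$. So equality holds in Proposition \ref{prop:carleman}, and $G\,dV=\Phi^*dV$ for some automorphism $\Phi$. The converse is clear, since \eqref{eq:eigen} is invariant under biholomorphisms.
\end{proof}

\begin{example}\label{ex:fail}
Let $n\ge2$ and $L\ge1$, and consider the bounded strongly pseudoconvex domain $\Omega_L\coloneqq\{u_L<0\}\subset\CC^n$, where
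\[
u_L\coloneqq L^{-2}(\log|z_1|)^2+|z_1z_2|^2+|z_3|^2+\dots+|z_n|^2-1.
\]
The local coordinates $(\log z_1,z_1z_2,z_3,\dots,z_n)$ have Jacobian one. In them we see that $\MA(u_L)=\frac12L^{-2}dV$, and that $\int_{\Omega_L}(-u_L)^kdV$ is proportional to $L$ for each $k\ge0$. Testing the Rayleigh quotient of $\Omega_L$ with $u_L$ gives $\lambda_1(\Omega_L)^n\Vol(\Omega_L)\le C/L$.
\end{example}

\section{The hyperbolic case}\label{sec:hyp}

In this section we apply Theorem \ref{thm:key} to all eigenfunctions of $T_K$ together.

\begin{proof}[Proof of Theorem \ref{thm:hyp}] Let $u$ be given by Lemma \ref{lem:approx}, and write $g\coloneqq g_u$ and $M\coloneqq\int_Sg^n\,d\sigma$.

\smallskip
\noindent\textbf{Step 1:} Since $K$ is circled, $T_K$ preserves the space of homogeneous polynomials of each degree. So $A^2$ has an orthonormal basis of eigenfunctions $f_j$ which are homogeneous, of degrees $d_j$ say. This is the only use of the symmetry. By Theorem \ref{thm:key} with $p=2$, the eigenvalues satisfy
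\[
\kappa_j\le e^{-b_j},\qquad b_j\coloneqq n\int_S\frac{|f_j|^2}g\,d\sigma.
\]
It therefore suffices to prove that, for each $k$,
\begin{equation}\label{eq:goal}
Z\coloneqq\sum_{j=1}^ke^{-sb_j}\le\big(e^{sM^{-1/n}}-1\big)^{-n},
\end{equation}
and then to let $k\to\infty$ and $\e\to0$.

\smallskip
\noindent\textbf{Step 2:} We interpret $b_j$ in the Fock space. Polynomials of different degrees are orthogonal there, and in each degree the Fock and Bergman inner products are proportional. So the $f_j$ have multiples $F_j$ which are orthonormal in the Fock space. Define
\[
W(z)\coloneqq\frac{|z|^2}{g(z/|z|)}.
\]
With $y=|z|^2$ we have $d\ell=\frac1{(n-1)!}y^{n-1}dy\,d\sigma$. Also $\int_S|f_j|^2d\sigma=(n+d_j)/n$, because $f_j$ has norm one in $A^2$. Integrating in $y$, we find
\begin{equation}\label{eq:fock}
\int_{\CC^n}W|F_j|^2e^{-|z|^2}d\ell=(n+d_j)\frac{\int_S|f_j|^2g^{-1}d\sigma}{\int_S|f_j|^2d\sigma}=b_j,
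\end{equation}
and, for every $c>0$,
\begin{equation}\label{eq:phase}
\int_{\CC^n}e^{-cW}d\ell=c^{-n}M.
\end{equation}

\smallskip
\noindent\textbf{Step 3:} Put $p_j\coloneqq e^{-sb_j}/Z$, and let $Q$ and $N$ be as in Theorem \ref{thm:depalma}. By \eqref{eq:fock}, the probability density $Q$ satisfies $\int WQ\,d\ell=b$, where $b\coloneqq\sum_jp_jb_j$. Its relative entropy with respect to the normalization of $e^{-cW}$ is nonnegative. With $c=n/b$ and \eqref{eq:phase}, this says that
\[
-\int_{\CC^n}Q\log Q\,d\ell\le n+n\log\frac bn+\log M.
\]
Comparing with Theorem \ref{thm:depalma}, we obtain
\[
b\ge n(1+N)M^{-1/n}.
\]
Set $a\coloneqq sM^{-1/n}$. The maximum of $\eta(N)-aN$ over $N\ge0$ is $-\log(1-e^{-a})$. Hence
\[
\log Z=-\sum_jp_j\log p_j-sb\le n\big(\eta(N)-a(1+N)\big)\le-n\log(e^a-1).
\]
This is \eqref{eq:goal}, so \eqref{eq:schatten} holds. The case $s=1$ is \eqref{eq:hyp}.

If $K=\{|z|\le r\}$, the monomial $z^\alpha$ has eigenvalue $r^{2(n+|\alpha|)}$. Then $\operatorname{tr}T_K^s=(r^{-2s}-1)^{-n}$, and equality holds.
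\end{proof}

Together with Lemma \ref{lem:grotzsch}, this gives a symmetrization principle in complex hyperbolic space: if $u\in\cH$ is circled, then $\int_{\{u<-t\}}\beta^n\le\int_{\{u^\sharp<-t\}}\beta^n$ for all $t>0$.

We finish with the bound that we can prove without symmetry. Large geodesic balls show that its constant is optimal. The argument is modelled on Cheeger's inequality.

\begin{proposition}\label{prop:linear}
Every compact set $K\subset B$ satisfies $\int_K\beta^n\le\Capa(K)$.
\end{proposition}

\begin{proof}
Let $u$ be given by Lemma \ref{lem:approx}, with mass $M$. Put $\alpha\coloneqq\ddc u$ and $\psi\coloneqq-\log(1-|z|^2)$, and for $t>0$ set
\[
I_j(t)\coloneqq\int_{\{u<-t\}}\alpha^j\wedge\beta^{n-j}.
\]
We show by downward induction on $j$ that $I_j(t)\le Mt^{j-n}$. The case $j=0$, with $t\to1$, then proves the proposition. The case $j=n$ is clear.

Let $j<n$ and $\Theta\coloneqq\alpha^j\wedge\beta^{n-j-1}$. The form $\beta-d\psi\wedge d^c\psi=e^\psi\omega_0$ is positive. Wedging its $(n-j)$-th power with $\alpha^j$ gives
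\[
(n-j)\,d\psi\wedge d^c\psi\wedge\Theta\le\alpha^j\wedge\beta^{n-j}.
\]
On the layer $R\coloneqq\{-t-\delta<u<-t\}$, integration by parts gives
\[
\int_Rdu\wedge d^c\psi\wedge\Theta=\int_t^{t+\delta}I_j,\qquad\int_Rdu\wedge d^cu\wedge\Theta=\int_t^{t+\delta}I_{j+1}.
\]
By Cauchy--Schwarz,
\[
(n-j)\,\delta^2I_j(t+\delta)^2\le\delta\,I_{j+1}(t)\big(I_j(t)-I_j(t+\delta)\big).
\]
So wherever $I_j$ is positive and differentiable, the inductive hypothesis gives $(1/I_j)'\ge(n-j)t^{n-j-1}/M$. Since $1/I_j$ is positive and nondecreasing, integration yields $1/I_j(t)\ge t^{n-j}/M$.
\end{proof}

\appendix

\section{Carleman's inequality}\label{app}

We prove Proposition \ref{prop:carleman} by the center of mass and second variation method of Frank--Lieb \cite{FL12}, applied at subcritical exponents.

For $a\in B$, let $\Phi_a$ be the standard involution of $B$ exchanging $0$ and $a$ \cite[Section 2.2]{Rud80}. Then
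\[
\Phi_a^*dV=J_a\,dV,\qquad\Phi_a^*d\sigma=J_a^{q_0}d\sigma,\qquad J_a(z)=\Big(\frac{1-|a|^2}{|1-\langle z,a\rangle|^2}\Big)^{n+1}.
\]
Let $\mathcal G$ be the set of functions $e^\vp$ with $\vp\in\PSH(B)$, $\vp\not\equiv-\infty$. If $G\in\mathcal G$, then $G_a\coloneqq(G\circ\Phi_a)J_a\in\mathcal G$. It has the same integral as $G$, and $(1-|z|^2)^{n+1}G_a$ has the same supremum as $(1-|z|^2)^{n+1}G$. The sub-mean value inequality for $(G^q\circ\Phi_a)J_a^{q_0}$ at the origin, applied first to dilates of $G$, gives
\begin{equation}\label{eq:pointwise}
G(a)\le(1-|a|^2)^{-n/q}\|G\|_q.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:carleman}] Let $C_q\coloneqq\sup\{\int_BG\,dV~|~G\in\mathcal G,\ \|G\|_q\le1\}$. Note that $C_q\ge1$.

\smallskip
\noindent\textbf{Step 1:} The supremum is finite and attained if $q_0<q<1$. Indeed, when $\|G\|_q\le1$, \eqref{eq:pointwise} gives
\[
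\int_SG(r\zeta)\,d\sigma\le(1-r^2)^{-n(1-q)/q},
\]
and $n(1-q)/q<1$. So a maximizing sequence is locally uniformly bounded, and its integrals near $S$ are uniformly small. By compactness of plurisubharmonic functions, a subsequence converges in $L^1(B)$ to some $G\in\mathcal G$. The averages of $G^q$ over shells are at most one, so $\|G\|_q\le1$.

\smallskip
\noindent\textbf{Step 2:} Let $q_0\le q<1$, and suppose that $G$ maximizes $\int_BG\,dV/\|G\|_q$, with $\int_BG\,dV=1$. The map $a\mapsto\int_B\Phi_aG\,dV$ extends continuously to $\ov B$ and is the identity on $S$. By Brouwer's theorem it vanishes at some $a\in B$. Let $\nu$ be a weak limit of $\|G\|_q^{-q}G(r\zeta)^qd\sigma$ as $r\to1$, which is a probability measure on $S$.

Let $h$ be a component of $\Phi_a$, and let $\e\in\CC$ be small. Comparing $G$ with $G|1+\e h|^2\in\mathcal G$ gives
\[
\Big(1+|\e|^2\int_B|h|^2G\,dV\Big)^q\le\int_S|1+\e h|^{2q}d\nu.
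\]
After averaging over the argument of $\e$, the right-hand side is $1+q^2|\e|^2\int_S|h|^2d\nu+O(|\e|^4)$. We compare the terms of order $|\e|^2$ and sum over the components. Since $|\Phi_a|=1$ on $S$, we get
\[
\int_B|z|^2G_a\,dV=\int_B|\Phi_a|^2G\,dV\le q.
\]
The function $y(x)\coloneqq\int_SG_a(\sqrt x\,\zeta)\,d\sigma$ is nondecreasing, and $nx^{n-1}dx$ is a probability measure on $(0,1)$ with mean $q_0$. So the last inequality can be written as
\begin{equation}\label{eq:cov}
\int_0^1(x-q_0)\big(y(x)-y(q_0)\big)\,nx^{n-1}dx\le q-q_0,
\end{equation}
where the integrand is nonnegative.

\smallskip
\noindent\textbf{Step 3:} Let $q>q_0$, fix $0<\delta<q_0$, and put $x_1\coloneqq\frac12(1+q_0)$. Restricting \eqref{eq:cov} to $(0,\delta)$ and to $(x_1,1)$ shows that
\[
y(q_0)-y(\delta),\qquad y(x_1)-y(q_0),\qquad\int_{x_1}^1\big(y-y(q_0)\big)nx^{n-1}dx
\]
are all at most $A(q-q_0)$, with $A$ depending only on $n$ and $\delta$. Hence
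\[
1=\int_0^1y(x)\,nx^{n-1}dx\le y(\delta)+3A(q-q_0).
\]
On the other hand, $n/q\le n+1$, so \eqref{eq:pointwise} gives $(1-|z|^2)^{n+1}G\le\|G\|_q=1/C_q$. The same bound holds for $G_a$, and thus $y(\delta)\le(1-\delta)^{-n-1}/C_q$. Letting $q\to q_0$ and then $\delta\to0$, we conclude that $C_q\to1$.

For arbitrary $G\in\mathcal G$, apply the inequality with constant $C_q$ to the bounded function $G(rz)$. Letting $q\to q_0$ and then $r\to1$ gives $\int_BG\,dV\le\|G\|_{q_0}$.

If equality holds, then Step 2 applies with $q=q_0$, and \eqref{eq:cov} shows that $y$ is constant. So the subharmonic function $G_a$ is harmonic and positive. Then $0\le\Delta\log G_a=-|\nabla G_a|^2/G_a^2$, and $G_a$ is constant. This means that $G\,dV=c\,\Phi_a^*dV$.
\end{proof}

\end{document}
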